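# Stability for almost perfect matchings, uniformly in the edge size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Lu determined the largest $k$-graphs with matching number at most $s$ and no isolated vertex, when $n/s$ is very close to $k$ and $s$ is large in terms of $k$. Chi, Sun and Wang extended the range of $n$, again for $s$ large in terms of $k$. We remove the dependence on $k$. The theorem holds for all $k\ge3$, in the asymptotically optimal range of $n$, once $s$ exceeds a constant independent of $k$. In particular, the Erdős Matching Conjecture holds for all $k\ge3$, $s\ge s_0$ and $k(s+1)\le n\le(k+0.45)(s+1)$, where $s_0$ is an absolute constant.

## 1. Introduction

Throughout, $k\ge3$, $r=s+1$ and $n\ge kr$. The matching number of a $k$-graph $F\subseteq\binom{[n]}k$ is $\nu(F)$. We call $F$ *non-trivial* if it has no isolated vertex.

The Erdős Matching Conjecture (EMC) says that if $\nu(F)\le s$, then $F$ is no larger than the larger of the clique $\binom{[kr-1]}k$ and the cover family $\mathcal A=\{e:e\cap[s]\ne\emptyset\}$. For fixed $k$ and large $s$, their sizes cross at $n\approx\rho_k r$, where $\rho_k>k$ is defined by
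$$\rho_k^k-(\rho_k-1)^k=k^k.$$
We check in Section 6 that $k+0.458<\rho_k<k+\frac12$.

The clique has isolated vertices. Put $V_0=[kr-2]$. The following two families are non-trivial and have matching number $s$.

- $\mathcal E_0$ consists of $\binom{V_0}k$, the sets $A\cup\{kr-1\}$ with $A\in\binom{V_0}{k-1}$ meeting $[k-1]$, and the sets $[k-1]\cup\{x\}$ with $kr\le x\le n$.
- $\mathcal E_1$ consists of $\binom{V_0}k$ and the sets $A\cup\{x\}$ with $1\in A\in\binom{V_0}{k-1}$ and $x\notin V_0$.

### Previous results

For non-trivial $F$ with $\nu(F)\le s$, the bound $|F|\le\max\{|\mathcal E_0|,|\mathcal E_1|\}$ was proved

- by Frankl [F20] for $n=kr$;
- by Guo and Lu [GL] for $n\le(1+\beta_k)ks+k-2$, with a small $\beta_k>0$;
- by Chi, Sun and Wang [CSW] for $n\le(\rho_k-o(1))s$.

All three results require $s\ge s_0(k)$.

On the clique side, the EMC itself is known for $n=kr$ (Kleitman [Kl]) and for $n<(k+\frac1{100k})r$ with $s>101k^3$ (Kolupaev and Kupavskii [KK], improving Frankl [F17]). Chi, Sun and Wang proved it for all $n$ when $s\ge s_0(k)$. For $k\ge s\geq 5$, none of these results covers even $n=kr+1$. (The preprint [Mi] announces the full EMC. The later paper [CSW] treats the conjecture as open, and we do not use [Mi].)

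### New results

**Theorem 1.** For every $\varepsilon>0$ there is $s_0$, depending only on $\varepsilon$, such that the following holds for all $k\ge3$, $s\ge s_0$ and
$$k(s+1)\le n\le(\rho_k-\varepsilon)(s+1).$$
If $F\subseteq\binom{[n]}k$ is non-trivial and $\nu(F)\le s$, then
$$|F|\le\max\{|\mathcal E_0|,|\mathcal E_1|\}.$$
Equality implies that $F$ is isomorphic to $\mathcal E_0$ or $\mathcal E_1$. In particular, an absolute constant $s_0$ works for all $k\geq 3$ and $k(s+1)\le n\le(k+0.45)(s+1)$.

The constant $\rho_k$ cannot be increased for any $k$, because $\mathcal A$ is non-trivial.

**Corollary 2.** In the range of Theorem 1, the EMC holds and the clique is the unique extremal family. Moreover, every $F$ with $\nu(F)\le s$ and $|F|>\max_i|\mathcal E_i|$ lies in a clique on $kr-1$ vertices.

Frankl's conjecture, as quoted in [GL], says that $\mathcal E_0$ is extremal when $n=kr+\ell$, $s\ge5$ and $k>k_0(\ell)$. Earlier results cover only finitely many $k$ for each $s$.

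**Corollary 3.** There is an absolute $s_0$ such that $\mathcal E_0$ is the unique extremal non-trivial family whenever $n=kr+\ell$, $s\ge s_0$, $0\le\ell\le0.45(s+1)$ and $k\ge2\ell+5$.

A restriction on $\ell/s$ is necessary. As $k\to\infty$, the densities of $\mathcal A$ and of the clique tend to $1-(1-1/r)^{r-1}$ and $(1-1/r)^{\ell+1}$. The first is larger when $\ell\ge0.46r$ and $r$ is large.

For fixed $k$, we also close the remaining window around $\rho_kr$.

**Theorem 4.** For $k\ge3$, $s\ge s_1(k)$ and every $n\ge kr$, the largest non-trivial $F$ with $\nu(F)\le s$ has exactly $\max\{|\mathcal E_0|,|\mathcal E_1|,|\mathcal A|\}$ edges.

### Method

For fixed $k$, matching problems reduce to tail inequalities through fractional matchings [AFHRRS]. Our first step (Section 3) is a reduction that also works when $k$ is much larger than $s$. It uses the Ehrhard–Borell inequality. Section 4 deduces a robust perfect matching lemma, and Section 5 uses it for an exact analysis near the clique.

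We use results of the preprint [CSW] as black boxes. One step uses compactness, so we do not obtain an explicit $s_0$.

## 2. Tools

Write $\mu(F)$ for the edge density of $F$. The *relative degree* of a vertex in a $k$-graph on $N$ vertices is its degree divided by $\binom{N-1}{k-1}$.

The shift $S_{uv}$ replaces $v$ by $u$ in each edge for which this produces a $k$-set not already present. It preserves size and does not increase $\nu$. Finitely many shifts make a family *shifted*, that is, closed under replacing vertices by smaller ones [F87].

We use the following known results.

**(A)** [CSW] If $X_1,\dots,X_m\ge0$ are i.i.d. with mean $x\le1/m$, then
$$\Pr\Big(\sum X_i\ge1\Big)\le M_m(x):=\max\{1-(1-x)^m,(mx)^m\}.$$
Also, the EMC holds for each fixed $k$ and all sufficiently large $s$.

**(B)** (Borell [Bo]; see also [BH].) Let $\Gamma$ be standard Gaussian measure on $\mathbb R^d$ and $\Phi$ the normal distribution function. For Borel sets $\Omega_1,\dots,\Omega_l$ of positive measure and $1\le m\le l$,
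$$\Phi^{-1}\Big(\Gamma\big(\tfrac1m\textstyle\sum_i\Omega_i\big)\Big)\ge\frac1m\sum_i\Phi^{-1}(\Gamma(\Omega_i)).$$

**(C)** A hypergeometric variable $X$ is distributed as a sum of independent Bernoulli variables [VM]. So it satisfies Bernstein's inequality. By the $L^1$ Berry–Esseen theorem [Go], it can also be coupled with a standard normal $g$ so that $\mathbb E|X-\mathbb EX-g\sqrt{\operatorname{Var}X}|\le1$.

**(D)** (Shi, Frankl and Qian [SFQ]; see [GL, Theorem 3.1].) Let $N>2h$ and $t\ge2$. If $H_1,\dots,H_t\subseteq\binom{[N]}h$ are non-empty and pairwise cross-intersecting, then
$$\sum|H_i|\le\max\Big\{\tbinom Nh-\tbinom{N-h}h+t-1,\ t\tbinom{N-1}{h-1}\Big\}.$$
In the case of equality, either all $H_i$ are the same full star, or all but one equal $\{Y\}$ for some $h$-set $Y$ and the remaining one consists of all $h$-sets meeting $Y$.

**(E)** Let $H,H'\subseteq\binom{[N]}h$ have densities $y,z$, and let $p=h/N<1/2$. By the spectrum of the Kneser graph [Lo], a random ordered pair of disjoint $h$-sets lies in $H\times H'$ with probability at least
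$$yz-\frac p{1-p}\sqrt{yz(1-y)(1-z)}.$$

**(F)** [Kl] A $k$-graph on $km$ vertices with no perfect matching has at least $\binom{km-1}{k-1}$ non-edges. This follows by averaging over partitions.

Except in the proof of Theorem 4, all implicit constants and error terms are uniform in $k$.

## 3. An asymptotic bound uniform in $k$

**Proposition 5.** For every $\eta>0$ there is $r_0$ such that, for all $k\ge3$, $r\ge r_0$ and $kr\le n\le(k+1)r$, every $F\subseteq\binom{[n]}k$ with $\nu(F)<r$ satisfies $\mu(F)\le M_k(r/n)+\eta$.

We need two lemmas. The first is a one-sided relative of the weighted strong approximations in [CCHM].

**Lemma 6.** For every $\delta>0$ there is a positive integer $K$ with the following property. Let $k\ge100$ and $N\ge10k$. Then there are linear forms $\Lambda_0,\dots,\Lambda_N$ on some $\mathbb R^d$ such that, whenever $|k'-k|\le\sqrt k$, a uniform $k'$-subset $A$ of $[N]$ can be coupled with a standard Gaussian vector $g$ so that, with probability at least $1-\delta$,
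$$|A\cap[x]|\le k'x/N+K+\Lambda_x(g)\qquad\text{for all }0\le x\le N.$$

*Proof.* Put $p=k/N$, $p'=k'/N$ and $u=\lceil1/p\rceil$. Let $J$ be maximal with $2u\sum_{i\le J+1}i^2\le N$, and put $d=2J$.

For $i=1,\dots,J$, cut intervals $I_{2i-1}$ and $I_{2i}$ of length $i^2u$ from the left and right ends of what remains of $[N]$. Let $R_h=[N]\setminus(I_1\cup\dots\cup I_h)$ and $I_{d+1}=R_d$. Then $p|I_h|=\Theta(h^2)$ for $h\le d+1$, and $|R_h|\ge|I_h|$ for $h\le d$.

For $0\le i\le J$, call $x$ a *checkpoint of level $i$* if $[x]=I_1\cup I_3\cup\dots\cup I_{2i-1}$ or $[N]\setminus[x]=I_2\cup I_4\cup\dots\cup I_{2i}$.

*A linear identity.* For $z\in\mathbb R^N$ with sum zero, write $z(I)=\sum_{v\in I}z_v$ and
$$\xi_h(z)=z(I_h)-\frac{|I_h|}{|R_{h-1}|}z(R_{h-1}).$$
At a checkpoint $x$ of level $i$,
$$z([x])=\sum_{h\le2i}c_h(x)\xi_h(z),\qquad c_h(x)=\mathbf 1_{I_h\subseteq[x]}-\frac{|R_h\cap[x]|}{|R_h|}\in[-1,1].\tag{1}$$
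Indeed, let $z^{(h)}$ be $z$ with its entries on $R_h$ replaced by their average. Then $z^{(0)}=0$ and $z^{(2i)}([x])=z([x])$, and the $h$-th summand equals $z^{(h)}([x])-z^{(h-1)}([x])$.

Define $\Lambda_x(g)=\sum_{h\le2i}c_h(x)\sigma_hg_h$, where
$$\sigma_h^2=v_hp(1-p),\qquad v_h=\frac{|I_h||R_h|}{|R_{h-1}|-1}\in\big[\tfrac12|I_h|,|I_h|\big].$$
Thus $\sigma_h=\Theta(h)$. Give every other $x$ the level and the linear form of the preceding checkpoint.

*The coupling.* Take $z=\mathbf 1_A-p'$, and expose $A$ on $I_1,I_2,\dots$ in turn. Given the past, $\xi_h(z)$ is a centred hypergeometric variable of variance $v_hp_h(1-p_h)$, where $p_h=|A\cap R_{h-1}|/|R_{h-1}|$. Its standard deviation differs from $\sigma_h$ by $O(|p_h-p|\sqrt{|I_h|/p})$. This has expectation $O(1)$, because
$$\mathbb E|p_h-p|\le\sqrt{p'/|R_{h-1}|}+\sqrt{p/N}.$$
Applying (C) conditionally at each step gives independent standard normals $g_h$ with $\mathbb E|\xi_h(z)-\sigma_hg_h|=O(1)$.

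For large $Y=Y(\delta)$, each of the following holds with probability at least $1-\delta/3$:

- $\sum_hh^{-9/8}|\xi_h(z)-\sigma_hg_h|\le Y$.
- $z(S)\le Yh^{9/8}+2$ for every $h\le d+1$ and every initial segment $S$ of $I_h$.

The first follows from Markov's inequality. For the second, since $p'u\le2$, it suffices to have $z(S)\le Yh^{9/8}$ for $S=I_h$ and for the $O(h^2)$ initial segments of length divisible by $u$. By Bernstein's inequality, each such bound fails with probability $\exp(-\Omega(Yh^{1/4}))$. Now sum over $S$ and $h$.

When both events hold, (1) shows that every $x$ of level $i$ satisfies
$$z([x])\le\Lambda_x(g)+2Y(2i+1)^{9/8}+2.\tag{2}$$

*Absorbing the error.* Let $w\in\mathbb R^N$ have sum $i^{1/4}$ on $I_{2i-1}$ and sum $-i^{1/4}$ on $I_{2i}$ for $i\le J$, and vanish on $R_d$. Put $\theta_h=\xi_h(w)/\sigma_h=O(h^{-3/4})$. Then $\|\theta\|_2=O(1)$, and (1) gives $\Lambda_x(\theta)=\sum_{l\le i}l^{1/4}\ge\frac45i^{5/4}$ at level $i$.

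Choose $\kappa=\kappa(\delta)>0$ so that the law of $g+\kappa\theta$ is within total variation distance $\delta/3$ of $\Gamma$. Since $5/4>9/8$, (2) implies $z([x])\le K+\Lambda_x(g+\kappa\theta)$ for some $K=K(\delta)$. Finally, replace $g+\kappa\theta$ by a standard Gaussian vector that agrees with it with probability at least $1-\delta/3$. ∎

Put $M(\lambda)=\max\{1-1/e,\ e^{-\lambda}\}$.

**Lemma 7.** Let $P,Q$ be rate-one Poisson counting processes and $g_0$ a standard normal, all independent. For $\lambda>0$ and any finitely many coefficients $a_t,b_t,c\ge0$,
$$\Pr\Big(\sum_ta_t(P_t-t)+\sum_tb_t(t-\lambda-Q_t)+cg_0>0\Big)\le M(\lambda).$$

*Proof.* We may assume that all times $t$ are positive and some coefficient is non-zero; only this case and the trivial zero case are used below. Let $U_1,\dots,U_m$ be independent and uniform on $[0,m+\lambda]$. Put
$$w(u)=\sum a_t\mathbf 1_{u\le t}+\sum b_t\mathbf 1_{u\le m+\lambda-t}+\frac{2c}{\sqrt m}\mathbf 1_{u\le m/2},\qquad I=\int_0^{m+\lambda}w.$$
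The variables $w(U_i)/I$ have mean $1/(m+\lambda)$. By (A), $\Pr(\sum w(U_i)-I>0)\le M(\lambda)+o(1)$ as $m\to\infty$.

The counts near the two endpoints and the normalised count in $[0,m/2]$ converge jointly to $P,Q,g_0$. Hence $\sum w(U_i)-I$ converges in law to the variable in the statement. Apply the portmanteau theorem to the open set $(0,\infty)$. ∎

*Proof of Proposition 5.* Take a sequence of shifted counterexamples with $r\to\infty$. By (A), $k\to\infty$. Pass to a subsequence on which $n/r-k\to\lambda$ and $\mu(F)\to\mu$. It suffices to prove $\mu\le M(\lambda)$, so we may assume $\lambda>0$.

Fix $0<\delta<\lambda/3$ with $1/\delta$ an integer, and take $K$ from Lemma 6. Fix an integer $L\ge2$ so large that adding $K$ to a Poisson variable of mean at least $L-1$ changes its law by at most $\delta$ in total variation. Let $T=\{\delta,2\delta,\dots,L\}$.

The *type* of a $k$-set $A$ is $\tau=(P_t,Q_t)_{t\in T}$, where $P_t$ and $Q_t$ count the elements of $A$ among the first and the last $\lfloor tr\rfloor$ vertices. For uniform $A$, the type converges in law to that given by two independent rate-one Poisson processes.

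Choose a finite set of types, all with $P_{3\delta}=0$ and positive limiting probability, whose total limiting probability is at least $1-4\delta$. Pass to a subsequence on which $\Pr(A\in F\mid\tau)\to f_\tau$ for each of them. Let $\mathcal T$ consist of those with $f_\tau>2\delta$. If $\mathcal T$ is empty, then $\mu\le6\delta$. Assume it is not.

For $\tau\in\mathcal T$, define $y_\tau$ by $\Phi(-y_\tau)=f_\tau-2\delta$. Let $\mathbf v_\tau$ be the vector with coordinates
$$P_t+K\mathbf 1_{t=L}-t+3\delta\ \ (t\in T,\ t>3\delta),\qquad t-\lambda+3\delta-Q_t+K\mathbf 1_{t=L}\ \ (t\in T),\qquad y_\tau.$$

**Claim.** No convex combination $\sum q_\tau\mathbf v_\tau$ has all its coordinates non-positive.

Suppose that one does. Apply Lemma 6 to the middle $N=n-2Lr$ vertices. Let $\ell_\tau$ be the affine function with $\ell_\tau(Lr)=P_L$ and $\ell_\tau(n-Lr)=k-Q_L$. Let $\Omega_\tau$ be the closed set of $z\in\mathbb R^d$ for which some $A\in F$ of type $\tau$ satisfies
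$$|A\cap[x]|\le\ell_\tau(x)+K+\Lambda_{x-Lr}(z)\qquad(Lr\le x\le n-Lr).\tag{3}$$
Given its type, the middle part of a uniform $A$ is a uniform $(k-P_L-Q_L)$-set. So $\Gamma(\Omega_\tau)\ge f_\tau-\delta-o(1)$. Hence eventually $\Phi^{-1}(\Gamma(\Omega_\tau))\ge-y_\tau+\delta'$ for a fixed $\delta'>0$.

Let $m=\lfloor r/2\rfloor$. Choose $\tau_1,\dots,\tau_r$ so that each $\tau$ has frequency $q_\tau+o(1)$ both among the first $m$ and among the rest. By (B), both
$$\frac1m\sum_{i\le m}\Omega_{\tau_i}\qquad\text{and}\qquad-\frac1m\sum_{i>m}\Omega_{\tau_i}$$
have Gaussian measure greater than $1/2$, so they intersect. Thus there are $z_i\in\Omega_{\tau_i}$ with $\sum z_i=0$.

Let $A_i\in F$ witness (3) for $z_i$, and put $\bar N(x)=\frac1r\sum_i|A_i\cap[x]|$. We check that eventually $\bar N(x)\le x/r$ for all $x$.

- If $x\le3\delta r$, then $\bar N(x)=0$.
- If $(t-\delta)r<x\le tr$ with $t\in T$ and $t>3\delta$, then $\bar N(x)\le t-3\delta+o(1)\le x/r$.
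- If $n-x<\delta r$, then $\bar N(x)\le k\le x/r$.
- If $tr\le n-x<(t+\delta)r$ with $t\in T$, then $\bar N(x)\le k-t+\lambda-3\delta+o(1)\le x/r$.
- If $Lr\le x\le n-Lr$, average (3) over $i$. The linear forms cancel, so $\bar N$ is bounded by an affine function. Its values at the endpoints are at most $L-3\delta+o(1)$ and $k+\lambda-L-3\delta+o(1)$. So it lies below $x/r$.

List the $kr$ elements of $A_1,\dots,A_r$ in non-decreasing order, with multiplicity. The $x$-th entry is at least $x$, and we replace it by $x$. Since $F$ is shifted, this gives $r$ disjoint edges of $F$. This contradiction proves the claim.

By separation, some linear functional with non-negative coefficients $a_t,b_t,c$ is positive on every $\mathbf v_\tau$. Recall that $f_\tau=2\delta+\Pr(g_0\ge y_\tau)$. Therefore $\mu-6\delta$ is at most the probability, in the Poisson model, that $P_{3\delta}=0$ and
$$\sum a_t(P_t+K\mathbf 1_{t=L}-t+3\delta)+\sum b_t(t-\lambda+3\delta-Q_t+K\mathbf 1_{t=L})+cg_0>0.\tag{4}$$

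Obtain $\tilde P$ by adding $K$ independent uniform points to the process $u\mapsto P_{u+3\delta}-P_{3\delta}$ on $[0,L-3\delta]$. Obtain $\tilde Q$ by deleting $K$ random points of $Q$ on $[0,L]$, declaring failure if there are too few. By the choice of $L$, outside an event of probability at most $2\delta$ there is no failure, and $\tilde P,\tilde Q$ agree with independent Poisson processes that are also independent of $g_0$.

If $P_{3\delta}=0$ and there is no failure, then $\tilde P_{t-3\delta}\ge P_t+K\mathbf 1_{t=L}$ and $\tilde Q_t\le Q_t-K\mathbf 1_{t=L}$. So (4) implies the event in Lemma 7 for $\tilde P,\tilde Q$ and $\lambda-3\delta$. Hence $\mu\le8\delta+M(\lambda-3\delta)$. Let $\delta\to0$. ∎

## 4. Robust perfect matchings

The next inequality is of a type due to Carlen, Lieb and Loss [CLL]; see also [BCLM]. We include a proof.

**Lemma 8.** Let $B_1,\dots,B_m$ be a uniformly random sequence of disjoint $h$-subsets of a finite set. Every function $f\ge0$ satisfies $\mathbb E\prod f(B_i)\le(\mathbb Ef(B_1)^2)^{m/2}$. In particular, if $W$ counts the $B_i$ that lie in a given family of density at most $\beta$, then
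$$\Pr(W=m)\le\beta^{m/2},\qquad\mathbb E\,\theta^W\le(1+(\theta^2-1)\beta)^{m/2}\quad(\theta\ge1).\tag{5}$$

*Proof.* Fix $\mathbb Ef^2$. Among the maximisers of $\mathbb E\prod f(B_i)$, choose one with $\mathbb Ef$ largest. For a transposition $\pi$, put $f'=\sqrt{(f^2+(f\circ\pi)^2)/2}$. Since $\pi$ changes at most two blocks, Cauchy–Schwarz gives
$$\prod f(B_i)+\prod f(\pi B_i)\le2\prod f'(B_i).$$
So $f'$ is also a maximiser, and $\mathbb Ef'>\mathbb Ef$ unless $f=f\circ\pi$. Hence $f$ is constant, and then equality holds. ∎

The next count follows [GL].

**Lemma 9.** Let $R=N/k\ge10$. A $k$-graph on $N$ vertices with density at most $\epsilon\le1/100$ has at most $6\epsilon R$ vertices of relative degree at least $1/3$.

*Proof.* Given $m\le R/3$ such vertices, inclusion–exclusion gives $\epsilon\ge\frac m{3R}-\frac{m^2}{2R^2}\ge\frac m{6R}$. Thus $m\le6\epsilon R<\lfloor R/3\rfloor$. ∎

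From now on, $\gamma=10^{-4}$.

**Lemma 10.** There are absolute constants $\epsilon_1,c,R_0>0$ with the following property. Let $H$ be a $k$-graph on an $N$-set $V$, with $R=N/k\ge R_0$ and all relative degrees at least $\gamma$. Suppose that its complement $G$ has density at most $\epsilon_1$, and put
$$\alpha=\min\Big\{\tfrac12,\ |G|\big/\tbinom{N-1}{k-1}\Big\}.$$
For each $N/2\le x\le N$, a uniform $x$-set $X\subseteq V$ satisfies $\nu(H[X])=\lfloor x/k\rfloor$ with probability at least $1-\alpha^{cR}$.

*Proof.* Choose $1/R_0\ll\epsilon_1\ll\eta\ll\gamma$ and $c=\eta/100$. We may assume $G\ne\emptyset$.

*Shifting.* A shift $S_{uv}$ does not increase the number of successful sets $X$. For sets containing both or neither of $u,v$, this is the usual property of shifts. Pair the other sets as $X_0\cup\{u\}$ and $X_0\cup\{v\}$. If the second succeeds after the shift, both succeeded before. If the first succeeds after the shift, at least one succeeded before.

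Repeatedly apply any shift $S_{uv}$ that changes $H$, where $\deg_Hu\ge\deg_Hv$ and both vertices have relative $G$-degree at most $1/3$. As in [F20], the sum of the squared degrees increases, so the process stops. Each shift preserves $\deg u+\deg v$ and all other degrees. Thus all relative $G$-degrees stay at most $1-\gamma$.

At the end, let $S$ be the set of vertices of relative $G$-degree above $1/3$. By Lemma 9, $|S|\le6\epsilon_1R$. Order $V\setminus S$ by non-increasing $H$-degree. Then $H[V\setminus S]$ is shifted. Let $Z$ consist of its last $\lceil\eta R\rceil$ vertices, and put $T=S\cup Z$. Then $|T|\le2\eta R$.

Condition on $X\cap T$, and put $l=|X\cap T|$ and $m=\lfloor R/3\rfloor$. Choose random disjoint $(k-1)$-sets $B_1,\dots,B_m\subseteq X\setminus T$. They form a uniform sequence of disjoint sets in $V\setminus T$.

*First event: each $v\in T$ forms an edge of $H$ with at least $|T|$ of the blocks.* The link of $v$ in $G$, restricted to $V\setminus T$, has density at most $\min\{1-\gamma/2,2\alpha\}\le\alpha^{\gamma/4}$. By (5), the event fails with probability at most
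$$|T|\binom m{|T|}\alpha^{\gamma(m-|T|)/8}\le\alpha^{\gamma R/50}.$$

*Second event: for every $l$-set $I\subseteq[m]$, the set $X_I=X\setminus(T\cup\bigcup_{i\in I}B_i)$ satisfies $\mu(G[X_I\cup Z])<\eta/4$.* We have $|X_I|=x-lk\ge N/3$. Let $Y$ be a uniform subset of $V\setminus S$ of size $x-lk+|Z|$. Then $X_I\cup Z$ is distributed as $Y$ conditioned on $Y\supseteq Z$, an event of probability at least $3^{-|Z|}$.

The density of $G[V\setminus S]$ is at most $\beta:=2\mu(G)\le\min\{2\epsilon_1,\alpha\}$. Choose $m$ random disjoint $k$-subsets of $Y$, and take $\theta=\beta^{-1/2}$. Jensen's inequality and (5) give $\mathbb E\,\theta^{m\mu(G[Y])}\le2^{m/2}$. By Markov's inequality and a union bound over $I$, the second event fails with probability at most
$$2^m3^{|Z|}2^{m/2}\beta^{\eta m/8}\le\beta^{\eta m/16}\le\alpha^{\eta R/50}.$$

So both events hold with probability at least $1-\alpha^{cR}$. Suppose they do. Greedily match the $l$ vertices of $X\cap T$ to distinct blocks, with index set $I$. Put $q=\lfloor x/k\rfloor-l\in[R/4,R]$.

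By averaging, $X_I\cup Z$ has a subset of size $kq+\lceil\eta q\rceil$ on which $H$ has density above $1-\eta/4$. On the other hand,
$$M_k\big(\tfrac1{k+\eta}\big)\le\max\big\{\tfrac{19}{27},\tfrac1{1+\eta}\big\}\le1-\eta/2.$$
So Proposition 5 gives a matching of size $q$ in $X_I\cup Z$. Since $|X_I|\ge kq$, shiftedness lets us replace its vertices in $Z$ by unused vertices of $X_I$. Together with the first $l$ edges, this is the required matching. ∎

## 5. Exact analysis near the clique

In this section, $n=(k+\lambda)r$ with $0\le\lambda\le1/2$, and $r$ exceeds a large absolute constant. Put
$$C=\binom{kr-1}k,\qquad D=\binom{kr-2}{k-1},\qquad D_i=\binom{k(r-i)-1}{k-1}\quad(i=1,2),$$
$$b=D_1/D,\qquad t=n-kr+2,\qquad p=\frac{k-1}{kr-2}\in\Big[\frac2{3r},\frac1r\Big].$$
Then $(r-1)D\le C\le rD$, and
$$|\mathcal E_0|=C-D_1+t-1,\qquad|\mathcal E_1|=C-(1-tp)D.\tag{6}$$
We also have
$$\binom nk\le e^{\lambda+o(1)}C\le2rD,\qquad\binom{n-1}{k-1}\le e^{\lambda+o(1)}D,\qquad D_2\ge b^3D.\tag{7}$$
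For the first two bounds, each ratio is a product of $\lambda r+1$ factors, all at most $1+1/(r-1)$. For the last, $b$ and $D_2/D_1$ are products of $k-1$ and $k$ factors respectively, each of the form $e^{-(1+o(1))p}$. So $D_2/D_1\ge b^2$.

Define the *defect* of $F$ by
$$\operatorname{def}(F)=1-\max_{|U|=kr-1}|F[U]|/C.$$

**Proposition 11.** There is an absolute $\epsilon_0>0$ such that the following hold whenever $\nu(F)<r$ and $\operatorname{def}(F)\le\epsilon_0$.

1. If $|F|>C-D_1/4$, then $F$ lies in a clique on $kr-1$ vertices.
2. If $|F|\ge|\mathcal E_1|$, then $\operatorname{def}(F)\le2/(r-1)$.
3. If $F$ is non-trivial and $|F|\ge\max_i|\mathcal E_i|$, then $F$ is isomorphic to $\mathcal E_0$ or $\mathcal E_1$.

*Proof.* Take $1/r\ll\epsilon_0\ll\epsilon_1,c,\gamma$. Let $U$ attain the maximum in the definition of the defect. Let $V$ be the set of vertices of degree at least $2\gamma D$ in $F[U]$. Put $j=|U\setminus V|$ and $B=[n]\setminus V$. Let $aD$ be the number of non-edges inside $V$, and let $g$ be the number of edges meeting $B$.

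By Lemma 9, $j\le6\epsilon_0r$. Deleting $U\setminus V$ lowers each degree in $F[U]$ by at most $jpD\le\gamma D$. So Lemma 10 applies to $F[V]$.

Call $Y\subseteq V$ *bad* if $\nu(F[V\setminus Y])<\lfloor|V\setminus Y|/k\rfloor$. Among the subsets of $V$ of any given size at most $|V|/2$, the proportion of bad sets is at most
$$\xi:=\min\{\tfrac12,2a\}^{cr/2}\le r^{-10}\min\{1,a\}^4.\tag{8}$$

For $x\in B$, let $H_x=\{A\in\binom V{k-1}:A\cup\{x\}\in F\}$. If $j\ge1$, then
$$|H_x|<2\gamma D\qquad\text{for all }x\in B.\tag{9}$$
For $x\in U$, this follows from the definition of $V$. For $x\notin U$, it holds because exchanging $x$ with a vertex of $U\setminus V$ cannot increase $|F[U]|$.

**Step 1. If $j\ge1$, then**
$$g\le j(1.3\lambda+13\gamma)D\qquad\text{and}\qquad|F|\le C-j(1-1.3\lambda-14\gamma)D.\tag{10}$$

Choose $m=\lfloor|V|/k\rfloor$ random disjoint ordered $(k-1)$-tuples in $V$. Let $Y_{i,h}$ be the set of the first $k-h$ entries of the $i$-th tuple.

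Define a weighted hypergraph $\mathcal J$ on the disjoint union of $[m]$ and $B$. For $T\subseteq B$ with $1\le|T|\le k$, the set $\{i\}\cup T$ is an edge if $T\cup Y_{i,|T|}\in F$. Its weight is $\binom{|V|}{k-|T|}/m$. The total weight has expectation $g$ and never exceeds $\binom nk\le2rD$.

With probability $1-e^{-\Omega(r)}$, both of the following hold:

- No set $\bigcup_{i\in I}Y_{i,h_i}$ with $1\le h_i\le k$ and $\sum h_i=j+1$ is bad. There are at most $\binom{m+j}{j+1}\le2^{cr/4}$ such sets, and each is bad with probability at most $\xi\le2^{-cr/2}$.
- Each $x\in B$ lies in at most $9\gamma m$ edges of $\mathcal J$ of size two. By (9), $H_x$ has density at most $3\gamma$. So (5) with $\theta=2$ bounds the failure probability for $x$ by $e^{-\gamma m}$, and $|B|\le r$.

Assume both. Then every matching in $\mathcal J$ covers at most $j$ vertices of $B$. Otherwise, take a minimal matching $\{\{i\}\cup T_i:i\in I\}$ covering more, and choose $1\le h_i\le|T_i|$ with sum $j+1$. The set $V\setminus\bigcup Y_{i,h_i}$ has exactly $k(r-|I|)$ vertices, so it has a perfect matching. Adding the edges $T_i\cup Y_{i,|T_i|}$ gives $r$ disjoint edges of $F$, a contradiction.

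In particular, each matching of $\mathcal J$ has at most $j$ edges and at most $2j$ vertices. So $\mathcal J$ has a vertex cover of size at most $2j$.

The weighted degrees of $i\in[m]$ and of $x\in B$ are at most, respectively,
$$\frac1m\Big(\binom nk-\binom{|V|}k\Big)\qquad\text{and}\qquad\binom{n-1}{k-1}-\binom{|V|}{k-1}+9\gamma D.$$
By (7) and $j\le6\epsilon_0r$, both are at most $(e^\lambda-1+10\gamma)D\le(1.3\lambda+10\gamma)D$. Every weighted codegree is at most $\max\{\binom{n-1}{k-1}/m,\binom{n-2}{k-2}\}\le2D/r$.

At most $j$ vertices have weighted degree above $\gamma D$. Indeed, given $j+1$ such vertices, we could greedily choose disjoint edges through them. At each step at most $3j$ other vertices must be avoided, and these exclude weight at most $6jD/r<\gamma D$.

Summing degrees over the vertex cover bounds the total weight by $j(1.3\lambda+12\gamma)D$. Taking expectations gives the first part of (10). The second follows from $\binom{|V|}k\le C-j\binom{|V|}{k-1}\le C-j(1-\gamma)D$.

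**Step 2. Proof of parts 1 and 2.**

Suppose $j=0$. Then $e\cap U$ is bad for every edge $e\not\subseteq U$. So
$$g\le\xi\binom nk\le2r^{-9}\min\{1,a\}^4D\le aD/2.\tag{11}$$
If $g>0$, some $k(r-1)$-subset of $U$ has no perfect matching. Then $aD\ge D_1$ by (F), and $|F|=C-aD+g\le C-D_1/2$.

If $j\ge1$, then (10) gives $|F|\le C-D/4\le C-D_1/4$. This proves part 1.

Now suppose $|F|\ge|\mathcal E_1|$. By (6), $|F|\ge C-(1-\frac23\lambda)D$. For $\lambda\le1/2$ we have
$$2(1-1.3\lambda-14\gamma)>1-\tfrac23\lambda,$$
so (10) forces $j\le1$. Then $g\le D$ by (10) or (11). Thus $|F[U]|\ge C-2D$, which proves part 2.

For the rest of the proof, assume the hypotheses of part 3. We know that $j\le1$.

**Step 3. The case $j=0$.**

Here $g>0$, since $F$ is non-trivial. From $|F|\ge|\mathcal E_0|$ we get
$$aD\le D_1+g-(t-1).\tag{12}$$
By (11), $a\le2b$. Then (11) and (7) give $g\le32r^{-9}D_2$.

Call a $k(r-1)$-set $X\subseteq U$ *free* if it is disjoint from some edge $e\not\subseteq U$. For such $X$, the graph $F[X]$ has no perfect matching. By (12), it has at least $\binom{k(r-1)-1}k-g$ edges, and so by averaging it has defect $O(1/r)$. Since $g<D_2/4$, part 1 with $r-1$ in place of $r$ shows that $F[X]$ has an isolated vertex $v_X$.

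Suppose there are two free sets $X\ne X'$, and pick $w\in X'\setminus X$. There are $D_1$ non-edges in $X$ through $v_X$. There are at least
$$\binom{k(r-1)-2}{k-2}\ge\frac{D_1}{2r}>g$$
further non-edges in $X'$ through $v_{X'}$ and $w$. This contradicts (12).

So there is exactly one free set $X$. Hence every edge not inside $U$ meets $U$ in the $(k-1)$-set $U\setminus X$, and $g\le t-1$. Now (12) forces $g=t-1$ and $aD=D_1$. The non-edges in $U$ are therefore exactly the $k$-subsets of $X$ through $v_X$. Thus $F\cong\mathcal E_0$.

**Step 4. The case $j=1$.**

Now $|V|=kr-2$ and $|B|=t$. Suppose first that no edge has two vertices in $B$ and that the $H_x$ are pairwise cross-intersecting. The $H_x$ are then non-empty, since $F$ is non-trivial. As in [GL], (D) gives $|F|\le\max_i|\mathcal E_i|$. Its equality cases give $F\cong\mathcal E_0$ or $F\cong\mathcal E_1$.

Otherwise, some subset of $V$ of size $k(r-1)$ or $k(r-2)$ has no perfect matching. By (F) and (7), $a\ge b^3>0$. We derive a contradiction.

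Every edge with at least two vertices in $B$ meets $V$ in a bad set. So there are at most $2r\xi D$ such edges.

Let $y\ge z$ be the two largest of the densities $|H_x|/D$, and put $w=\sqrt{yz}$. The union of disjoint members of two different links is a bad $(2k-2)$-set. By (E) and the inequality $\sqrt{(1-y)(1-z)}\le1-w$,
$$\xi\ge w^2-\frac p{1-p}w(1-w)=\frac{w(w-p)}{1-p}.$$
Hence $w\le p':=p+2r\xi\le2/r$.

If $y\le p'$, then $\sum|H_x|/D\le tp'$. Otherwise $p'<y\le2\gamma$ by (9), and convexity in $y$ gives
$$\frac1D\sum|H_x|\le y+\frac{(t-1)p'^2}y\le\max\Big\{tp',\ 2\gamma+\frac{tp'^2}{2\gamma}\Big\}\le\max\{tp',3\gamma\}.$$
By (8), $4r^2\xi\le a/2$. In both cases, therefore,
$$|F|\le C-D+\big(\max\{tp,3\gamma\}-a/2\big)D.$$
If $tp\ge3\gamma$, this is less than $|\mathcal E_1|$. Otherwise it is less than $|\mathcal E_0|$, because $3\gamma-b^3/2<1-b$ for all $b\in[0,1]$. This is the required contradiction. ∎

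## 6. Proofs of the main results

We keep the notation $C,D,D_1,b,t,p$ of Section 5.

*Bounds on $\rho_k$.* The number $\rho_k-k$ is the solution of $\phi(\lambda)=1$, where
$$\phi(\lambda)=\int_{\lambda-1}^\lambda(1+u/k)^{k-1}\,du$$
is increasing. Strict convexity gives $\phi(1/2)>1$. For $\lambda^*=\ln\frac e{e-1}>0.458$, Jensen's inequality gives $\phi(\lambda^*)\le(\int_{\lambda^*-1}^{\lambda^*}e^u\,du)^{(k-1)/k}=1$. So $k+\lambda^*\le\rho_k<k+\frac12$.

**Proof of Theorem 1.** Suppose that $F$ is non-trivial, $\nu(F)<r$ and $|F|\ge\max_i|\mathcal E_i|\ge C-D$. By Proposition 11(3), it suffices to show that $\operatorname{def}(F)\le\epsilon_0$.

Apply shifts to obtain a sequence $F=F_0,F_1,\dots,F_m$ with $F_m$ shifted. Put $U=[kr-1]$, and let $g$ count the edges of $F_m$ not inside $U$. Let $n'=\lfloor\rho_kr\rfloor$, and define
$$F'=\Big\{A\in\tbinom{[n']}k:A\cap U=e\cap U\text{ for some }e\in F_m\Big\}.$$
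Then $\nu(F')<r$, by the trace argument of [F17]. Indeed, $r$ disjoint traces on $U$ can be completed to a partition of $[kr]$ into $k$-sets, and each of these lies in $F_m$ by shiftedness.

For $1\le i\le w\le w'$ we have $\binom{w'}i/\binom wi\ge w'/w$. So, for large $r$,
$$|F'|\ge|F_m|+\frac{n'-n}{n-kr+1}\,g\ge C-D+\varepsilon g.$$
On the other hand, $M_k(r/n')=(kr/n')^k$ because $n'\le\rho_kr$. Also
$$\binom{n'}k\Big/\binom{kr}k\le\Big(1+\frac{n'-kr}{k(r-1)}\Big)^k\le(1+O(1/r))\Big(\frac{n'}{kr}\Big)^k.$$
Thus Proposition 5 gives $|F'|\le(1+o(1))C$. It follows that $\varepsilon g=o(C)$, uniformly in $k$. Hence $\operatorname{def}(F_m)\le\epsilon_0$ for $r\ge r_0(\varepsilon)$.

We now undo the shifts one at a time, a device used for instance in [KL]. A shift changes the number of edges inside any $(kr-1)$-set by at most $D$. So it changes the defect by at most $1/(r-1)$. If $\operatorname{def}(F_i)\le\epsilon_0$, then Proposition 11(2) gives $\operatorname{def}(F_i)\le2/(r-1)$, and hence $\operatorname{def}(F_{i-1})\le3/(r-1)\le\epsilon_0$. By induction, $\operatorname{def}(F)\le\epsilon_0$. ∎

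**Proof of Corollary 2.** If $F$ has at least $kr$ non-isolated vertices, delete the isolated ones and apply Theorem 1. By (6), both $|\mathcal E_i|$ increase with $n$, and both are less than $C$ in this range. ∎

**Proof of Corollary 3.** Here $t=\ell+2$, $k-1\ge2t$ and $tp\le1/2$. So $b\le(1-p)^{k-1}\le e^{-2tp}\le1-tp$. By (6), $|\mathcal E_0|>|\mathcal E_1|$. Apply Theorem 1. ∎

**Proof of Theorem 4.** All three families are non-trivial, so only the upper bound needs proof. We use the stability theorem of [CSW]: if $k$ is fixed, $s\to\infty$, $n/s$ is bounded, $\nu(F)\le s$ and $|F|\ge\max\{C,|\mathcal A|\}-o(n^k)$, then $F$ differs in $o(n^k)$ edges from a clique or a cover family.

Take a sequence of counterexamples with $s\to\infty$. By (A), we may assume $|\mathcal A|<C$. Then $n\le(k+\frac12)r$ for large $s$, and the stability theorem applies because $|F|\ge C-D$. Proposition 11(3) excludes the clique case.

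So $F$ is close to the cover family of an $s$-set $S$. Then $|\mathcal A|\ge C-o(n^k)$, which gives $n-kr\ge0.4r$. There is a set $S'\subseteq S$, with $j=|S\setminus S'|=o(n)$, each of whose vertices lies in only $o(n^{k-1})$ non-edges.

A matching of size $j+1$ in $F-S'$ would extend greedily to a matching of size $r$, using one edge through each vertex of $S'$. This is because at least $0.4r$ vertices outside $S'$ are unused at every step. Hence $\nu(F-S')\le j$.

By [BDE], a $k$-graph on $N>2k^3j$ vertices with matching number at most $j$ has at most $\binom Nk-\binom{N-j}k$ edges. Taking $N=n-s+j$ gives $|F|\le\binom nk-\binom{n-s}k=|\mathcal A|$, a contradiction. ∎
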